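\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Ff}{\mathcal F}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Sc}{\mathrm{S}}
\newcommand{\cj}{\mathrm{c}}

\begin{document}

\title[Saturation from a relative trace]
{Saturated fusion systems and Brauer indecomposability
via a single relative trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kessar, Kunugi and Mitsuhashi found a condition under which the Brauer
pairs of a $p$-permutation $G$-algebra define a saturated fusion system.
They deduced that $\Ff_P(G)$ is saturated whenever $P$ is a vertex of a
Brauer indecomposable $p$-permutation module. We give a short, direct proof
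of their criterion. The given idempotent is written once as a relative
trace from $P$, and one invertible orbit sum in the Mackey formula for this
trace yields both saturation axioms.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, an algebraically closed field $k$ of characteristic $p$
and a finite group $G$. All algebras and modules are finite dimensional
over $k$. Following \cite{KKM}, a $kG$-module $M$ is called \emph{Brauer
indecomposable} if its Brauer quotient $M(Q)$ at each $p$-subgroup $Q$ is
zero or indecomposable over $QC_G(Q)/Q$, or equivalently over $C_G(Q)$. For
a $p$-subgroup $P$, we write $\Ff_P(G)$ for the fusion system on $P$ whose
morphisms are the conjugations by elements of $G$. Kessar, Kunugi and
Mitsuhashi related the two notions as follows.

\begin{thm}[{\cite[Theorem 1.1]{KKM}}]\label{modules}
If $P$ is a vertex of an indecomposable $p$-permutation $kG$-module which
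is Brauer indecomposable, then $\Ff_P(G)$ is saturated.
\end{thm}

They also obtained a partial converse for the Scott module $\Sc_P(G,k)$
with vertex $P$.

\begin{thm}[{\cite[Theorem 1.2]{KKM}}]\label{scott}
The module $\Sc_P(G,k)$ is Brauer indecomposable whenever $P$ is abelian
and $\Ff_P(G)$ is saturated.
\end{thm}

The main theorem of \cite{KKM}, which contains Theorem \ref{modules},
concerns Brauer pairs in the sense of Alperin--Brou\'e \cite{AB} and
Brou\'e--Puig \cite{BP}. The purpose of this note is to prove it more
simply. The notation is explained in Section \ref{background}.

\begin{thm}[{\cite[Theorem 1.6]{KKM}}]\label{main}
Let $b$ be a primitive idempotent of $A^G$, where $A$ is a $p$-permutation
$G$-algebra. Assume that $e$ is primitive in $A(Q)^{C_G(Q,e)}$ whenever
$(Q,e)$ is an $(A,b,G)$-Brauer pair. Then the fusion system
$\Ff_{(P,e_P)}(A,b,G)$ of every maximal $(A,b,G)$-Brauer pair $(P,e_P)$ is
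saturated.
\end{thm}

In \cite{KKM} the idempotent $b$ is also required to be central in $A$.
Cocone\c{t} and Todea \cite[Section 2]{CT} observed that the original proof
goes through without this hypothesis, and we do not need it either. The
theorem also appears as \cite[Theorem IV.3.2]{AKO}. For $A=kG$ it is Puig's
theorem that fusion systems of blocks are saturated; see
\cite[Theorem 8.5.2]{Li}.

The proof in \cite{KKM} is modelled on the use of Sylow's theorem in local
subgroups. It introduces auxiliary triples $(A(Q),e,H)$ for subgroups $H$
of $N_G(Q,e)$. By means of iterated Brauer quotients, it identifies part of
the poset of Brauer pairs of such a triple with part of that of $(A,b,G)$
\cite[Lemmas 3.2--3.4]{KKM}. It then applies to the auxiliary triples the
Brou\'e--Puig theorem on the conjugacy and characterisation of maximal
pairs, and transports the conclusions back.

The proof below needs no auxiliary triples, no iterated Brauer quotients
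and no comparison of posets, and it does not assume the theorem on maximal
pairs. We write $b=\Tr_P^G(a)$ for a suitable $a$. For a Brauer pair
$(Q,e)$, the Mackey formula expresses $e$ as a sum over the cosets in $G/P$
fixed by $Q$. By the primitivity hypothesis, the sum over some
$N_G(Q,e)$-orbit is invertible. That orbit selects a conjugate of $Q$ in
$P$, and invertibility shows that this conjugate is both fully automised
and receptive. The only result on Brauer pairs that we quote is Theorem
\ref{inclusion}. It is needed to define the fusion system, and it holds
whether or not that system is saturated.

Several ingredients are known. Lemma \ref{source} is a standard property of
Puig's source idempotents (compare \cite[\S 18]{Th}), which we prove for
completeness. Reading off an index prime to $p$ in the residue field of a
local algebra is the idea of \cite[Lemma 3.1]{KKM}. The last step, in which
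a conjugating element is corrected by an element of the centraliser, is the
usual one, as in \cite[Lemma 3.5]{KKM}. Fixed point counts have been used
to prove saturation in the setting of characteristic bisets, by Puig and by
Ragnarsson and Stancu; see \cite[Section 6]{RaS}. Our contribution is the
use of an invertible orbit sum in place of the local Sylow theory.

Section \ref{background} fixes notation, and Section \ref{proof} proves
Theorem \ref{main}. In Section \ref{permutation} we deduce Theorem
\ref{modules}. We also include there a proof of Theorem \ref{scott}, which
is independent of Section \ref{proof} and is a condensed form of the
induction in \cite{KKM}.

\section{Notation and quoted results}\label{background}

\subsection{}
Let $A$ be a $p$-permutation $G$-algebra, so that each $p$-subgroup of $G$
permutes some basis of $A$. For $S\le H\le G$, the relative trace
$\Tr_S^H\colon A^S\to A^H$ sends $x$ to $\sum_{hS\in H/S}{}^hx$. Its image
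is an ideal $A_S^H$ of $A^H$. For a $p$-subgroup $Q$, put
$A(Q)=A^Q/\sum_{S<Q}A_S^Q$ and let $\Br_Q\colon A^Q\to A(Q)$ be the
quotient map. Each $g\in G$ induces an isomorphism $A(Q)\to A({}^gQ)$
compatible with the quotient maps.

We use two elementary facts. First, for $p$-subgroups $Q\le R$ and
$x\in A^R$,
\begin{equation}\label{kernel}
 \Br_Q(x)=0\quad\Longrightarrow\quad\Br_R(x)=0 .
\end{equation}
Indeed, in an $R$-stable basis, $\Br_Q(x)=0$ says that no $Q$-fixed basis
vector occurs in $x$, and likewise for $R$. Second, for $x\in A^S$ and a
$p$-subgroup $Q$ of $H$, we have the Mackey formula
\begin{equation}\label{mackey}
 \Br_Q\bigl(\Tr_S^H(x)\bigr)
 =\sum_{hS\in H/S,\ Q\le{}^hS}\Br_Q({}^hx),
\end{equation}
because each $Q$-orbit of length greater than one on $H/S$ contributes a
trace from a proper subgroup of $Q$.

\subsection{}
Let $b$ be a primitive idempotent of $A^G$. An \emph{$(A,b,G)$-Brauer
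pair}, or just a \emph{Brauer pair}, consists of a $p$-subgroup $Q$ and a
block $e$ of $A(Q)$ with $e\Br_Q(b)\ne0$. Here a block is a primitive
idempotent of the centre. The group $G$ acts on Brauer pairs by
conjugation. We write $N_G(Q,e)$ for the stabiliser of $(Q,e)$, and put
$C_G(Q,e)=N_G(Q,e)\cap C_G(Q)$. Inclusion of Brauer pairs is given by the
following theorem of Brou\'e and Puig \cite[Theorem 1.8]{BP}, which we take
in the form of \cite[Definition IV.2.9 and Theorem IV.2.10]{AKO}.

\begin{thm}\label{inclusion}
Given a Brauer pair $(R,f)$ and a subgroup $Q\le R$, there is exactly one
Brauer pair $(Q,e)$ such that $\Br_Q(i)\in eA(Q)$ for all primitive
idempotents $i$ of $A^R$ with $f\Br_R(i)\neq0$. Writing $(Q,e)\le(R,f)$ in
this situation defines a $G$-invariant partial order on Brauer pairs.
\end{thm}

The definition of inclusion in \cite{KKM} asks only that
$e\Br_Q(i)\neq0$ for these $i$. This is the same relation, since $\Br_Q(i)$
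is nonzero by \eqref{kernel} and lies in a single block by the theorem.

\subsection{}
Let $(P,e_P)$ be a maximal Brauer pair. For $Q\le P$, define $e_Q$ by
$(Q,e_Q)\le(P,e_P)$. The uniqueness in Theorem \ref{inclusion} shows that
$N_P(Q)$ fixes $e_Q$, and that $(Q,e_Q)\le(R,e_R)$ for $Q\le R\le P$. The
fusion system $\Ff=\Ff_{(P,e_P)}(A,b,G)$ on $P$ has as morphisms $Q\to R$
the maps $\cj_g\colon x\mapsto gxg^{-1}$ with $g\in G$ and
${}^g(Q,e_Q)\le(R,e_R)$. In particular
$\Aut_\Ff(Q)\cong N_G(Q,e_Q)/C_G(Q,e_Q)$.

In any fusion system $\Ff$ on $P$, a subgroup $Q$ is \emph{fully automised}
if $p$ does not divide $[\Aut_\Ff(Q):\Aut_P(Q)]$. It is \emph{receptive} if
each $\Ff$-isomorphism $\varphi\colon T\to Q$ extends to an $\Ff$-morphism
$N_\varphi\to P$, where
\[
 N_\varphi=\{y\in N_P(T):
 \varphi\circ\cj_y\circ\varphi^{-1}\in\Aut_P(Q)\}.
\]
The system is \emph{saturated} if each subgroup of $P$ is $\Ff$-isomorphic
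to one with both properties. This form of the axioms, due to Roberts and
Shpectorov \cite{RS}, is also the one verified in \cite{KKM}. It is
equivalent to that of \cite{BLO}; see \cite[Proposition I.2.5]{AKO}.

\section{Proof of Theorem \ref{main}}\label{proof}

We keep the notation of Section \ref{background}. The two lemmas hold for
every triple $(A,b,G)$. Recall that if a finite sum in a local algebra is
a unit, then so is one of its terms.

\begin{lmm}\label{source}
There is $a\in A^P$ with $\Tr_P^G(a)=b$ such that, for every Brauer pair
$(Q,e)$ and every $g\in G$ with $Q\le{}^gP$,
\begin{equation}\label{support}
 e\Br_Q({}^ga)\ne0\quad\Longrightarrow\quad(Q,e)\le{}^g(P,e_P).
\end{equation}
\end{lmm}

\begin{proof}
Choose a $p$-subgroup $D$, minimal such that $\Tr_D^G(x)$ is a unit of the
local algebra $bA^Gb$ for some $x\in bA^Db$. (A Sylow $p$-subgroup has this
property, with $x=b$.) Write $b$ as a sum of orthogonal primitive
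idempotents of $A^D$. For one of them, say $i$, the element
$z=\Tr_D^G(xi)$ is a unit of $bA^Gb$. Then $a=z^{-1}xi\in bA^Db$ satisfies
$a=ai$ and $\Tr_D^G(a)=b$.

By minimality, the map $y\mapsto\Tr_D^G(byb)$ sends the kernel of $\Br_D$
into the radical of $bA^Gb$. Hence $\Br_D(a)\ne0$, and so
$d\,\Br_D(i)\ne0$ for some block $d$ of $A(D)$. Since $i=bi$, the pair
$(D,d)$ is a Brauer pair. For $Q\le D$, Theorem \ref{inclusion} puts
$\Br_Q(a)=\Br_Q(a)\Br_Q(i)$ in $eA(Q)$, where $(Q,e)\le(D,d)$, so every
other block annihilates it. By conjugation, \eqref{support} holds with
$(D,d)$ in place of $(P,e_P)$.

Finally, $e_P\Br_P(\Tr_D^G(a))\neq0$, so \eqref{mackey} gives $g\in G$ with
$P\le{}^gD$ and $e_P\Br_P({}^ga)\neq0$. Thus $(P,e_P)\le{}^g(D,d)$, with
equality by maximality. Replace $a$ by ${}^ga$.
\end{proof}

\begin{lmm}\label{unit}
Let $(Q,e)\le(R,f)$ be Brauer pairs and let $u\in A^R$. If $e\Br_Q(u)$ is a
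unit of $eA(Q)$, then $f\Br_R(u)\ne0$.
\end{lmm}

\begin{proof}
The inverse of $e\Br_Q(u)$ is a polynomial in $e\Br_Q(u)$, so
$e\Br_Q(wu-1)=0$ for some $w\in k[u]\subseteq A^R$. Take a primitive
idempotent $i$ of $A^R$ with $f\Br_R(i)\neq0$. As $\Br_Q(i)\in eA(Q)$, we
have $\Br_Q(wui-i)=0$. By \eqref{kernel}, $f\Br_R(wui)=f\Br_R(i)\ne0$, and
therefore $f\Br_R(u)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $a$ as in Lemma \ref{source}. Let $Q\le P$, and put $e=e_Q$,
$N=N_G(Q,e)$ and $C=C_G(Q,e)$. By hypothesis $L=(eA(Q))^C$ is a local
algebra. Since $k$ is algebraically closed, there is a unique $k$-algebra
homomorphism $\omega\colon L\to k$, and the elements outside its kernel are
the units of $L$. The group $N$ acts on $L$, and $\omega$ is $N$-invariant
by uniqueness.

\smallskip
\emph{Choice of a conjugate of $Q$.}
The nonzero idempotent $e\Br_Q(b)$ of $L$ equals $e$. Hence \eqref{mackey}
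gives
\begin{equation}\label{sum}
 e=\sum_{gP\in G/P,\ Q\le{}^gP}e\Br_Q({}^ga).
\end{equation}
An element $n\in N$ sends the term indexed by $gP$ to the term indexed by
$ngP$. The sum over each $N$-orbit therefore lies in $L$, and one of these
orbit sums is a unit. Let $gP$ belong to that orbit. Its term is nonzero,
so ${}^{g^{-1}}(Q,e)\le(P,e_P)$ by \eqref{support}, and ${}^{g^{-1}}Q$ is
$\Ff$-isomorphic to $Q$. Conjugation by $g^{-1}$ carries \eqref{sum} to the
same formula for ${}^{g^{-1}}(Q,e)$, and carries the orbit of $gP$ to the
orbit of the coset $P$. Replacing $(Q,e)$ by this conjugate, we may assume
that \emph{the sum over the $N$-orbit of the coset $P$ is a unit of $L$}.
It suffices to show that $Q$ is then fully automised and receptive.

\smallskip
\emph{$Q$ is fully automised.}
The stabiliser in $N$ of the coset $P$ is $S=N_P(Q)$. Put
\[
 H=CS,\qquad u=\Tr_S^H(a)\in A^H,\qquad v=e\Br_Q(u)\in L .
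\]
Our orbit sum is $e\Br_Q(\Tr_S^N(a))=\Tr_H^N(v)$, and so
\[
 0\neq\omega\bigl(\Tr_H^N(v)\bigr)=[N:H]\,\omega(v).
\]
Thus $[\Aut_\Ff(Q):\Aut_P(Q)]=[N:H]$ is prime to $p$. Moreover, $v$ is a
unit.

\smallskip
\emph{$Q$ is receptive.}
Let $\varphi=\cj_t\colon T\to Q$ be an $\Ff$-isomorphism, where
${}^t(T,e_T)=(Q,e)$. Put $(R,f)={}^t(N_\varphi,e_{N_\varphi})$, so that
$(Q,e)\le(R,f)$. Since $N_\varphi$ fixes $(T,e_T)$, we have $R\le N$. By
the definition of $N_\varphi$, each element of $R$ acts on $Q$ as some
element of $S$ does. Hence $R\le CS=H$, and Lemma \ref{unit} gives
\[
 f\Br_R\bigl(\Tr_S^H(a)\bigr)=f\Br_R(u)\neq0 .
\]
The cosets in $H/S$ have representatives in $C$. So by \eqref{mackey} there
is $h\in C$ with $R\le{}^hS$ and $f\Br_R({}^ha)\ne0$. By \eqref{support},
$(R,f)\le{}^h(P,e_P)$. Therefore $\cj_{h^{-1}t}\colon N_\varphi\to P$ is a
morphism in $\Ff$. It extends $\varphi$ because $h$ centralises $Q$.
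\end{proof}

\noindent\textbf{Remark.}
For $A=k$, the group $P$ is a Sylow $p$-subgroup and $a=[G:P]^{-1}$. Then
\eqref{sum} is the congruence $|(G/P)^Q|\equiv[G:P]\pmod p$, and the proof
picks an $N_G(Q)$-orbit on $(G/P)^Q$ of length prime to $p$. In general,
the scalar obtained by applying $\omega$ to an orbit sum takes the place of
the length of the orbit.

\section{Saturation and $p$-permutation modules}\label{permutation}

Let $M$ be a $p$-permutation $kG$-module. Then $A=\End_k(M)$ is a
$p$-permutation $G$-algebra. We use the following standard properties of
the Brauer quotient at $p$-subgroups $Q$ and $R$; see \cite{Br} and
\cite[\S 27]{Th}.
\begin{itemize}
\item[(M1)] $A(Q)\cong\End_k(M(Q))$ as $N_G(Q)$-algebras.
\item[(M2)] For indecomposable $M$, we have $M(Q)\ne0$ exactly when $Q$
lies in a vertex of $M$.
\item[(M3)] $M(Q)$ is a $p$-permutation $kN_G(Q)$-module. If
$Q\trianglelefteq R$, then $M(Q)(R)\cong M(R)$ as modules for
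$N_G(Q)\cap N_G(R)$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{modules}]
We specialise Theorem \ref{main} as in \cite[Proposition 4.1]{KKM}. Let $M$
be the given module and take $b=1$, which is primitive in
$A^G=\End_{kG}(M)$. By (M1), each nonzero $A(Q)$ is a matrix algebra, whose
only block is $1$. By (M2), the Brauer pairs are thus the pairs $(Q,1)$
with $Q$ contained in a conjugate of $P$, and they are ordered by inclusion
of subgroups. Hence $(P,1)$ is maximal and its fusion system is $\Ff_P(G)$.
For each Brauer pair $(Q,1)$, the algebra
$A(Q)^{C_G(Q)}\cong\End_{kC_G(Q)}(M(Q))$ is local by Brauer
indecomposability. So Theorem \ref{main} applies.
\end{proof}

Recall from \cite{Br} that $\Sc_P(G,k)$ is the indecomposable
$p$-permutation module with vertex $P$ whose Brauer quotient at $P$ is the
projective cover of the trivial $k[N_G(P)/P]$-module.

\begin{proof}[Proof of Theorem \ref{scott}]
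Put $M=\Sc_P(G,k)$. By (M2) and conjugation, we need only consider $M(Q)$
for $Q\le P$. As $P$ is abelian, all the groups $\Aut_P(Q)$ are trivial and
all the groups $N_\varphi$ equal $P$. Saturation therefore shows that
$N_G(Q)/C_G(Q)$ is a $p'$-group, and that each morphism of $\Ff_P(G)$ is
induced by an element of $N_G(P)$. By the latter fact, each $G$-conjugate
of $P$ containing $Q$ is $C_G(Q)$-conjugate to $P$.

In particular $X=C_G(P)/P$ is normal of $p'$-index in $Y=N_G(P)/P$, so the
radicals satisfy $J(kY)=J(kX)kY$. Thus $M(P)$ has a one-dimensional head
over $C_G(P)$, and is indecomposable over $C_G(P)$. By (M3), a
decomposition $M(Q)=V_1\oplus V_2$ over $C_G(Q)$ gives
$M(P)\cong V_1(P)\oplus V_2(P)$ over $C_G(P)$. It is therefore enough to
prove that $V(P)\neq0$ for every indecomposable summand $V$ of the
$kC_G(Q)$-module $M(Q)$.

We use induction on $[P:Q]$, the case $Q=P$ being clear. Let $Q<P$, and put
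$C=C_G(Q)$ and $N=N_G(Q)$. Since $V(Q)=V$, the module $V$ has a vertex
$R\ge Q$. Then $V(R)$ is a nonzero summand of the $kC_G(R)$-module $M(R)$.
So $R$ lies in a conjugate of $P$, and after conjugating in $C$ we may
assume that $R\le P$. If $R>Q$, induction gives $V(P)\cong V(R)(P)\ne0$.

It remains to exclude $R=Q$. Choose an indecomposable $kN$-summand $W$ of
$M(Q)$ whose restriction to $C$ has a summand isomorphic to $V$. Since $C$
is normal of $p'$-index in $N$, the module $W$ is a summand of
$\Ind_C^NV$. If $R=Q$, then $W$ is relatively $Q$-projective. By (M1) and
Higman's criterion, a $kN$-projection of $M(Q)$ onto $W$ is then a nonzero
idempotent in $A(Q)_Q^N$, which equals $\Br_Q(A_Q^G)$ by \eqref{mackey}.
But $M$ is not relatively $Q$-projective, so $A_Q^G$ is a proper ideal of
the local algebra $A^G$ and is nilpotent. This is a contradiction.
\end{proof}

\begin{thebibliography}{KKM}

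\bibitem[AB]{AB}
J.~L. Alperin and M. Brou\'e, \emph{Local methods in block theory},
Ann. of Math. (2) \textbf{110} (1979), 143--157.

\bibitem[AKO]{AKO}
M. Aschbacher, R. Kessar and B. Oliver, \emph{Fusion systems in algebra and
topology}, London Math. Soc. Lecture Note Ser. 391, Cambridge University
Press, 2011.

\bibitem[BLO]{BLO}
C. Broto, R. Levi and B. Oliver, \emph{The homotopy theory of fusion
systems}, J. Amer. Math. Soc. \textbf{16} (2003), 779--856.

\bibitem[Br]{Br}
M. Brou\'e, \emph{On Scott modules and $p$-permutation modules: an approach
through the Brauer morphism}, Proc. Amer. Math. Soc. \textbf{93} (1985),
401--408.

\bibitem[BP]{BP}
M. Brou\'e and L. Puig, \emph{Characters and local structure in
$G$-algebras}, J. Algebra \textbf{63} (1980), 306--317.

\bibitem[CT]{CT}
T. Cocone\c{t} and C.-C. Todea, \emph{Isomorphisms of fusion subcategories
on permutation algebras}, arXiv:2103.13688.

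\bibitem[KKM]{KKM}
R. Kessar, N. Kunugi and N. Mitsuhashi, \emph{On saturated fusion systems
and Brauer indecomposability of Scott modules}, J. Algebra \textbf{340}
(2011), 90--103; arXiv:1009.2391.

\bibitem[Li]{Li}
M. Linckelmann, \emph{The block theory of finite group algebras}, Vol.~II,
London Math. Soc. Student Texts 92, Cambridge University Press, 2018.

\bibitem[RaS]{RaS}
K. Ragnarsson and R. Stancu, \emph{Saturated fusion systems as idempotents
in the double Burnside ring}, Geom. Topol. \textbf{17} (2013), 839--904.

\bibitem[RS]{RS}
K. Roberts and S. Shpectorov, \emph{On the definition of saturated fusion
systems}, J. Group Theory \textbf{12} (2009), 679--687.

\bibitem[Th]{Th}
J. Th\'evenaz, \emph{$G$-algebras and modular representation theory},
Oxford University Press, 1995.

\end{thebibliography}

\end{document}
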